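\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\esssup}{ess\,sup}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title[Light tails of perpetuities by a drift argument]{Light tails of perpetuities\\ by a drift argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Perpetuity, light tails, local dependence measure, drift condition, upper envelope}
\subjclass{Primary 60H25; Secondary 60J05, 60F15}

\begin{document}

\begin{abstract}
Le Bihan and Ko\l{}odziejek expressed the logarithmic tail of a light-tailed solution to $X\stackrel{d}{=}AX+B$ through the local dependence measure of $(A,B)$. We give a short proof of their theorem, under a weaker hypothesis. After a change of scale, their constant bounds the exponential rate of the upward jumps of the chain $X_n=A_nX_{n-1}+B_n$, and the upper tail estimate follows by dominated convergence.

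The matching lower estimate needs only a fixed number of steps of the chain. As a result, their theorem on the upper envelope of $(X_n)_n$ reduces to the two ordinary Borel--Cantelli lemmas.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the right tail of a perpetuity, that is, of a random variable $X$ satisfying
\begin{align}\label{eq:affine}
X\stackrel{d}{=}AX+B,\qquad X\mbox{ independent of }(A,B).
\end{align}
Our standing assumptions are those of \cite[Sections 6 and 7]{LK25}:
\[
\P(0\leq A<1,\ B\geq 0)=1,\qquad \E[\log^+ B]<\infty .
\]
Let $(A_n,B_n)_{n\geq1}$ be independent copies of $(A,B)$, and put
\[
X_0=0,\qquad X_n=A_nX_{n-1}+B_n,\qquad S_n=\sum_{k=1}^n A_1\cdots A_{k-1}B_k .
\]
It is classical that $S_n$ has an a.s.\ finite limit, whose law is the only solution to \eqref{eq:affine}; see \cite[Theorem 2.1.3]{BDM16}. We take $X$ to be this limit. Reversing the order of the first $n$ pairs shows that
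\begin{align}\label{eq:series}
X_n\stackrel{d}{=}S_n,\qquad\mbox{while}\qquad S_n\uparrow X.
\end{align}

Let $f$ be regularly varying with index $\rho>0$, and suppose that the local dependence measure
\begin{align}\label{eq:g}
g(y)=\lim_{t\to\infty}\frac{-\log\P(Aty+B>t)}{f(t)}\in[0,\infty]
\end{align}
exists for every $y\geq0$. The main theorem of Le Bihan and Ko\l{}odziejek \cite[Theorem 6.1]{LK25} says that, when $g$ is admissible (Definition \ref{def:adm}),
\begin{align}\label{eq:main}
\lim_{t\to\infty}\frac{-\log\P(X>t)}{f(t)}=\lambda^\ast,\qquad\mbox{where}\quad
\lambda^\ast=\inf_{y\in(0,1)}\frac{g(y)}{1-y^\rho}\in[0,\infty].
\end{align}
Their second result \cite[Theorem 7.1]{LK25} says that if, in addition, $0<\lambda^\ast<\infty$, then
\[
\limsup_{n\to\infty}\frac{X_n}{f^{-1}(\log n)}=(\lambda^\ast)^{-1/\rho}\qquad\mbox{a.s.}
\]
We prove both statements (Theorems \ref{thm:tail} and \ref{thm:env}), with admissibility replaced by the strictly weaker condition that $g(1)>0$ or $\lambda^\ast=0$.

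The idea is to follow $f(X_n)$ in place of $X_n$. A step of the chain from $ty$ to above $t$ raises $f$ by about $(1-y^\rho)f(t)$, and has probability about $e^{-g(y)f(t)}$. Thus $\lambda^\ast$ is the lowest price of a unit increase of $f$, and the increments
\begin{align}\label{eq:Delta}
\Delta_x=f(Ax+B)-f(x),\qquad x\geq0,
\end{align}
have exponential tails of every rate below $\lambda^\ast$, uniformly in $x$ (Lemma \ref{lem:jump}). Since $A<1$, they tend to $-\infty$ as $x\to\infty$. Hence $\E[e^{\lambda\Delta_x}]\to0$ for $0<\lambda<\lambda^\ast$, and this forces $\E[e^{\lambda f(X)}]<\infty$.

\subsection{Relation to the literature}
Light tails of perpetuities were studied in \cite{GG96,HW09,Kol18}, among other papers. The approach of \cite{Kol18} goes through the moment generating function of $X$ and Tauberian theorems. Precise asymptotics for perpetuities close to the Dickman law were recently obtained in \cite{II26}.

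The local dependence measure is due to Burdzy, Ko\l{}odziejek and Tadi\'c \cite{BKT22}, who used it for the left tail. The only earlier proof of \eqref{eq:main} that we know of, the one in \cite{LK25}, follows their scheme. It first shows that the map $Z\mapsto AZ+B$ acts on decay rates as a Legendre-type transform $\phi_\rho$, and studies the fixed points of $\phi_\rho$. It then builds a random variable which stochastically dominates its own image, in the manner of Grey \cite{Gre94}. The lower estimate uses the support of $X$, a telescoping sum of growing length, and Potter's bounds. The envelope further requires a specially constructed sequence of times and an averaging result, both from \cite{BKT22}, together with Kronecker's lemma and the conditional Borel--Cantelli lemma. None of these steps is needed here, and no result of \cite{BKT22,LK25} is assumed.

Several of our ingredients are not new. Deducing exponential moments from a negative drift and exponentially bounded increments is the method of Hajek \cite{Haj82}, an instance of the Foster--Lyapunov technique \cite[Chapter 15]{MT09}. We prove the version that we need. The proof of Lemma \ref{lem:jump} is a Dini-type argument, in which monotonicity makes a pointwise limit uniform. Inequality \eqref{eq:step} and the idea of iterating it come from \cite{BKT22,LK25}, and for the left tail it is shown in \cite[Section 3]{BKT22} that the decay rates of the finite iterates approach that of the solution. The upper bound in Theorem \ref{thm:env} is obtained as in \cite[Lemma 7.2]{LK25}. What we add is the reading of $\lambda^\ast$ as a jump rate of $f(X_n)$, which makes the drift method give the exact constant, and the observation that independent blocks of one fixed length suffice for the envelope.

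\subsection{Organization of the paper}
Section \ref{sec:prelim} fixes a convenient version of $f$ and recalls admissibility. Section \ref{sec:jump} contains the bound on the increments \eqref{eq:Delta}. The tail asymptotics are proved in Section \ref{sec:tail} and the envelope in Section \ref{sec:env}. Section \ref{sec:ex}, on which the proofs do not depend, discusses what happens without admissibility.

\section{Regular variation and admissibility}\label{sec:prelim}

A measurable function $f\colon(0,\infty)\to(0,\infty)$ is regularly varying with index $\rho$ if $f(ct)/f(t)\to c^\rho$ as $t\to\infty$, for each $c>0$. By the Smooth Variation Theorem \cite[Theorem 1.8.2]{BGT89}, there is then a smooth function $\tilde f$ with $\tilde f(t)/f(t)\to1$ and $t\tilde f'(t)/\tilde f(t)\to\rho$. Since $\rho>0$, this function increases strictly to infinity on some half-line $[t_0,\infty)$. Put $\tilde f(t)=t\tilde f(t_0)/t_0$ on $[0,t_0]$. Our statements do not change when $f$ is replaced by $\tilde f$, so we assume that
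\[
f\mbox{ is a continuous increasing bijection of }[0,\infty)\mbox{ onto itself.}
\]

Until the end of Section \ref{sec:env}, the limit \eqref{eq:g} is assumed to exist, and $\lambda^\ast$ is the infimum in \eqref{eq:main}.

\begin{defin}[\cite{LK25}]\label{def:adm}
Let $\phi_\rho(\lambda)=\inf_{y>0}\{\lambda y^\rho+g(y)\}$ for $\lambda\geq0$. The function $g$ is admissible if $g(0)=0$, or if $\phi_\rho(\lambda)>\lambda$ for some $\lambda>0$.
\end{defin}

\begin{lemma}\label{lem:adm}
If $g$ is admissible, then $g(1)>0$ or $\lambda^\ast=0$.
\end{lemma}
\begin{proof}
If $\phi_\rho(\lambda)>\lambda$, then the choice $y=1$ gives $\lambda+g(1)>\lambda$. If $g(0)=0$, then $g\equiv0$, because $\P(Aty+B>t)\geq\P(B>t)$, and so $\lambda^\ast=0$.
\end{proof}

\section{\texorpdfstring{Tails of $Ax+B$}{Tails of Ax+B}}\label{sec:jump}

We only need to estimate one step of the chain from a deterministic point $x$.

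\begin{lemma}\label{lem:jump}
Suppose that $g(1)>0$ and $0<\mu<\lambda^\ast$. Then there is $C\geq1$ such that
\begin{align}\label{eq:jump}
\P(\Delta_x>u)\leq Ce^{-\mu u}\qquad\mbox{for all }x,u\geq0.
\end{align}
\end{lemma}
\begin{proof}
We claim that, for some $T>0$,
\begin{align}\label{eq:unif}
\P(Ax+B>t)\leq e^{-\mu(f(t)-f(x))}\qquad\mbox{whenever }t\geq T\mbox{ and }0\leq x\leq t.
\end{align}
Otherwise the inequality fails along some $t_n\to\infty$ and $x_n\in[0,t_n]$. Passing to a subsequence, we may assume that $f(x_n)/f(t_n)\to y^\rho$ with $y\in[0,1]$. If $z>0$ is such that $x_n\leq t_nz$ for all large $n$, then for these $n$
\[
\P(At_nz+B>t_n)\geq\P(Ax_n+B>t_n)>e^{-\mu(f(t_n)-f(x_n))},
\]
and therefore
\[
g(z)\leq\mu(1-y^\rho).
\]
We may take $z=1$, and since $g(1)>0$ this shows that $y<1$. We may also take any $z\in(y,1)$, because $f$ is increasing and $f(t_nz)/f(t_n)\to z^\rho>y^\rho$. Hence
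\[
\lambda^\ast\leq\frac{g(z)}{1-z^\rho}\leq\mu\,\frac{1-y^\rho}{1-z^\rho},\qquad z\in(y,1).
\]
Letting $z\downarrow y$ gives $\lambda^\ast\leq\mu$. This contradiction proves \eqref{eq:unif}.

Put $C=e^{\mu f(T)}$. Given $x,u\geq0$, define $t\geq x$ by $f(t)=f(x)+u$, so that $\{\Delta_x>u\}=\{Ax+B>t\}$. If $t\geq T$, then \eqref{eq:jump} follows from \eqref{eq:unif}. If $t<T$, then $u\leq f(T)$ and $Ce^{-\mu u}\geq1$.
\end{proof}

\section{\texorpdfstring{Tails of $X\stackrel{d}{=}AX+B$}{Tails of X=AX+B}}\label{sec:tail}

By Lemma \ref{lem:adm}, the following theorem contains \cite[Theorem 6.1]{LK25}, including the cases $\lambda^\ast=0$ and $\lambda^\ast=\infty$.

\begin{thm}\label{thm:tail}
If $g(1)>0$ or $\lambda^\ast=0$, then
\[
\lim_{t\to\infty}\frac{-\log\P(X>t)}{f(t)}=\lambda^\ast .
\]
\end{thm}

We prove one lemma for each of the two inequalities.

\begin{lemma}\label{lem:drift}
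If \eqref{eq:jump} holds for some $\mu>0$ and $C\geq1$, then $\E[e^{\lambda f(X)}]<\infty$ for every $\lambda\in(0,\mu)$.
\end{lemma}
\begin{proof}
Almost surely, $\Delta_x\to-\infty$ as $x\to\infty$. Indeed, fix a value of $(A,B)$ and a number $a\in(A,1)$. For large $x$ we have $\Delta_x\leq f(ax)-f(x)=(a^\rho-1+o(1))f(x)$.

Consider
\[
\psi(x)=\E[e^{\lambda\Delta_x}]=\int_{-\infty}^\infty\lambda e^{\lambda u}\,\P(\Delta_x>u)\,\dd u .
\]
By \eqref{eq:jump}, the integrand is at most $\lambda e^{\lambda u}\min\{1,Ce^{-\mu u}\}$, which is integrable and does not depend on $x$. So $\psi$ is bounded, and $\psi(x)\to0$ as $x\to\infty$ by dominated convergence.

Let $V(x)=e^{\lambda f(x)}$. The function $(\psi-\frac12)V$ is bounded on bounded intervals and negative for large $x$, so it is at most some constant $K\geq1$. In other words,
\[
\E[V(Ax+B)]=\psi(x)V(x)\leq\tfrac12V(x)+K,\qquad x\geq0.
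\]
Conditioning on $X_{n-1}$ gives $\E[V(X_n)]\leq\frac12\E[V(X_{n-1})]+K$. Since $V(X_0)=1$, induction yields $\E[V(X_n)]\leq2K$ for all $n$. By \eqref{eq:series} and monotone convergence, $\E[V(X)]\leq2K$.
\end{proof}

\begin{lemma}\label{lem:lower}
For every $\lambda>\lambda^\ast$ there is an integer $m\geq1$ such that $\P(X_m>t)\geq e^{-\lambda f(t)}$ for all large $t$.
\end{lemma}
\begin{proof}
Choose $y\in(0,1)$ with $g(y)/(1-y^\rho)<\lambda$, and let
\[
r_n=\limsup_{t\to\infty}\frac{-\log\P(X_n>t)}{f(t)},\qquad n\geq1.
\]
Since $A<1$, we have $\P(B>(1-y)t)\geq\P(Aty+B>t)$. As $X_1=B_1$, this gives $r_1\leq g(y)(1-y)^{-\rho}<\infty$. By independence,
\begin{align}\label{eq:step}
\P(X_{n+1}>t)\geq\P(Aty+B>t)\,\P(X_n>ty),
\end{align}
so $r_{n+1}\leq g(y)+y^\rho r_n$. Therefore
\[
r_m\leq\frac{g(y)}{1-y^\rho}+y^{(m-1)\rho}\,r_1,
\]
which is less than $\lambda$ when $m$ is large.
\end{proof}

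\begin{proof}[Proof of Theorem \ref{thm:tail}]
By \eqref{eq:series}, $\P(X>t)\geq\P(X_m>t)$ for all $m$. Thus Lemma \ref{lem:lower} shows that the upper limit of $-\log\P(X>t)/f(t)$ is at most $\lambda^\ast$. This settles the case $\lambda^\ast=0$.

If $\lambda^\ast>0$, then $g(1)>0$. Let $0<\lambda<\mu<\lambda^\ast$. By Lemmas \ref{lem:jump} and \ref{lem:drift}, the expectation in Markov's inequality
\[
\P(X>t)\leq\E[e^{\lambda f(X)}]\,e^{-\lambda f(t)}
\]
is finite. So the lower limit is at least $\lambda$, and we let $\lambda\uparrow\lambda^\ast$.
\end{proof}

\begin{remark}
For admissible $g$ with $0<\lambda^\ast<\infty$, the limit is also described in \cite{LK25} as the only positive fixed point of $\phi_\rho$. We have not used this, but we recall the reason. The values $y\geq1$ contribute at least $\lambda$ to the infimum defining $\phi_\rho(\lambda)$, so $\phi_\rho(\lambda)\geq\lambda$ exactly when $\lambda\leq\lambda^\ast$. In particular, $\lambda^\ast\leq\phi_\rho(\lambda^\ast)\leq\phi_\rho(\lambda)<\lambda$ for all $\lambda>\lambda^\ast$, whence $\phi_\rho(\lambda^\ast)=\lambda^\ast$. The concave function $\phi_\rho(\lambda)-\lambda$ is nonnegative on $[0,\lambda^\ast]$ and, by admissibility, positive at some point of this interval. It is therefore positive on all of $(0,\lambda^\ast)$.
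\end{remark}

\section{\texorpdfstring{Upper envelope for $(X_n)_n$}{Upper envelope}}\label{sec:env}

With $b_n=f^{-1}(\log n)$, the next theorem contains \cite[Theorem 7.1]{LK25}.

\begin{thm}\label{thm:env}
Suppose that $g(1)>0$ and $0<\lambda^\ast<\infty$. If $b_n\to\infty$ and $f(b_n)/\log n\to1$, then
\[
\limsup_{n\to\infty}\frac{X_n}{b_n}=(\lambda^\ast)^{-1/\rho}\qquad\mbox{a.s.}
\]
\end{thm}
\begin{proof}
For each $c>0$ we have $f(cb_n)=(c^\rho+o(1))\log n$.

Let $c^\rho\lambda^\ast>1$. By \eqref{eq:series} and Theorem \ref{thm:tail},
\[
\P(X_n>cb_n)\leq\P(X>cb_n)=n^{-c^\rho\lambda^\ast+o(1)}.
\]
This is summable, so a.s.\ $X_n\leq cb_n$ for all large $n$.

Let $c^\rho\lambda^\ast<1$. Pick $\lambda\in(\lambda^\ast,c^{-\rho})$ and take $m$ from Lemma \ref{lem:lower}. Restarting the chain from $0$ after every $m$ steps produces the random variables
\[
Y_j=\sum_{k=(j-1)m+1}^{jm}B_kA_{k+1}\cdots A_{jm},\qquad j\geq1.
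\]
They are independent copies of $X_m$, and $Y_j\leq X_{jm}$. Since $\lambda c^\rho<1$, for large $j$ we have
\[
\P(Y_j>cb_{jm})\geq e^{-\lambda f(cb_{jm})}\geq\frac1{jm}.
\]
By the second Borel--Cantelli lemma, a.s.\ $X_{jm}\geq Y_j>cb_{jm}$ for infinitely many $j$.

It remains to let $c$ tend to $(\lambda^\ast)^{-1/\rho}$ from both sides through rational values.
\end{proof}

\section{Examples}\label{sec:ex}

Unless $g(0)=0$, admissibility forces $\esssup A<1$. Indeed, if $\phi_\rho(\lambda)>\lambda$, then $g(y)\geq\phi_\rho(\lambda)-\lambda y^\rho>0$ for some $y>1$. Since $\P(Aty+B>t)\geq\P(A>1/y)$, it follows that $A\leq1/y$ a.s. In the three examples below, $\esssup A=1$ and $g(0)>0$, so none of them is admissible.

\begin{example}[Theorem \ref{thm:tail} covers more pairs]
Let $A$ be uniform on $(0,1)$ and $B=(1-A)W$, where $W\geq0$ is independent of $A$ and $-\log\P(W>t)/f(t)\to1$. For $y\in[0,1]$ and $\varepsilon\in(0,1)$,
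\[
\{A<\varepsilon,\ W>t/(1-\varepsilon)\}\subset\{Aty+B>t\}\subset\{W>t\}.
\]
So $g=1$ on $[0,1]$, while $g=0$ on $(1,\infty)$. Theorem \ref{thm:tail} applies, with $\lambda^\ast=1$.
\end{example}

\begin{example}[The hypothesis of Theorem \ref{thm:tail} cannot be dropped]
Let $A$ be uniform on $(0,1)$, $B=1$ and $f(t)=t^2$. Then $g=\infty$ on $[0,1)$ and $g=0$ on $[1,\infty)$, so $\lambda^\ast=\infty$. We bound the tail from below as in \cite{GG96}. If $n\geq2$ and $A_1,\ldots,A_{n-1}$ all exceed $1-1/n$, then $X\geq n(1-1/n)^{n-1}>n/e$. Hence $-\log\P(X>n/e)\leq n\log n$, and $-\log\P(X>t)/f(t)$ tends to $0$, not to $\lambda^\ast$.
\end{example}

Even when $g(1)=0$, one can sometimes check \eqref{eq:jump} directly. We do this for the family of \cite[Section 8]{LK25}. The tail formula stated there is deduced from \cite[Theorem 6.1]{LK25}, although the family is not admissible. The next example confirms that formula.

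\begin{example}
Let $f(t)=t^\rho$. Let $\alpha\colon[0,1)\to[1,\infty)$ be continuous and nondecreasing, with $\alpha(0)=1$ and $\alpha(1^-)=\infty$. Suppose that $\P(A=0,B=1)=1-e^{-1}$ and
\[
\P(A>a,B>b)=\exp(-\alpha(a)b^\rho),\qquad a\in[0,1),\ b\geq1.
\]
If $\rho\leq1$, then $\Delta_x\leq B^\rho$, so \eqref{eq:jump} holds with $\mu=1$ and $C=e$. Lemma \ref{lem:drift} and the inequality $X\geq B_1$ give $-t^{-\rho}\log\P(X>t)\to1$.

Now let $\rho>1$ and $q=\rho/(\rho-1)$. We show that
\begin{align}\label{eq:kappa}
\lim_{t\to\infty}\frac{-\log\P(X>t)}{t^\rho}=\kappa,\qquad\mbox{where}\quad\kappa=\inf_{a\in[0,1)}\alpha(a)(1-a^q)^{\rho-1}.
\end{align}
H\"older's inequality gives $(Ax+B)^\rho\leq x^\rho+B^\rho(1-A^q)^{1-\rho}$, so $\kappa\Delta_x\leq\alpha(A)B^\rho$. We have $\P(\alpha(A)>u,B^\rho>v)=e^{-uv}$ for $u,v\geq1$. Thus, apart from its atom at $(1,1)$, the pair $(\alpha(A),B^\rho)$ has density $(uv-1)e^{-uv}$ on $(1,\infty)^2$, and the product $\alpha(A)B^\rho$ has density $(w-1)e^{-w}\log w$ on $(1,\infty)$. Hence \eqref{eq:jump} holds for every $\mu\in(0,\kappa)$, and by Lemma \ref{lem:drift} the lower limit in \eqref{eq:kappa} is at least $\kappa$.

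Conversely, let $a\in(0,1)$ and $y=a^{1/(\rho-1)}$, so that $ay=y^\rho=a^q$. For large $t$,
\[
\P(Aty+B>t)\geq\P\big(A>a,\ B>(1-a^q)t\big)=\exp\big(-\alpha(a)(1-a^q)^\rho\,t^\rho\big).
\]
The proof of Lemma \ref{lem:lower} uses $g(y)$ only as a bound for the upper limit in \eqref{eq:g}, so we may put $\alpha(a)(1-a^q)^\rho$ in its place. It follows that the upper limit in \eqref{eq:kappa} is at most $\alpha(a)(1-a^q)^{\rho-1}$. By continuity at $0$, the infimum of this expression over $a\in(0,1)$ is $\kappa$.
\end{example}

\end{document}
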